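\documentclass[preprint,notitlepage,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\M}{\bm{\mathcal M}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Resolving power of polarization measurements in pseudoscalar-meson photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measurement can decide between two reaction models only if its resolution is finer than their separation. We study analytically the resolution in amplitude space of each of the $2^{15}$ sets of polarization observables in pseudoscalar-meson photoproduction. For arbitrary independent Gaussian errors we obtain the exact minimum of $\chi^2$ over all pairs of models at a given distance. We then prove that the sets fall into three explicit classes. With $N$ events, the root-mean-square resolution over amplitude space stays away from zero, or tends to zero no faster than $N^{-1/4}$, or falls as $N^{-1/2}$ up to logarithms. Every ``complete set'' of eight observables is in the slow class. Nine suitable observables reach the $N^{-1/2}$ law, and so do any twelve. Neither number can be lowered.
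\end{abstract}

\maketitle

\section{Introduction}

Polarization experiments in hadron physics take years to prepare and to run. Those who plan them must choose between collecting more events for known observables and measuring new ones. That choice depends on how fast the uncertainty on the reaction amplitudes shrinks as statistics accumulate.

For pseudoscalar-meson photoproduction, Nys, Ryckebusch, Ireland and Glazier \cite{Nys} made the question quantitative. They defined a distance $\D$ between models in amplitude space and compared it, in the manner of the Rayleigh criterion, with the dispersion $\Delta\M$ of the posterior distribution of the amplitudes. They evaluated $\Delta\M$ numerically for selected sets of observables, and found that about twelve are typically needed for a unimodal posterior. In this paper we derive an exact form of their criterion, and we classify all sets of observables by the behavior of $\Delta\M$ at high statistics.

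Analytic work on this reaction has mostly concerned error-free data \cite{BDS,KW}. Chiang and Tabakin \cite{CT} showed that eight observables can fix the amplitudes. Nakayama \cite{Nak} determined all such sets that contain the cross section and the three single-polarization observables, and found special phase configurations at which they fail. Sufficient conditions based on graphs whose vertices are the amplitudes are given in Refs.~\cite{WKAT,Wun}. Numerical studies showed that complete sets perform poorly once errors are included \cite{Ire,San,Vra}. The Fisher matrix has recently been proposed for ranking them, with the caveat that it cannot detect disconnected solutions \cite{WT}. We will see that such solutions set the rate of convergence.

The same problem arises in the tomography of pure states. In dimension $d$, a measurement needs $2d$ outcomes to identify a generic pure state \cite{FSC}. For two qubits, eleven Pauli operators, the identity included, are necessary and sufficient to single out every pure state among all states \cite{Ma}. Noise stability has been examined by numerical optimization \cite{ZZZ}, and uniqueness criteria for more qubits appear in Ref.~\cite{LSZ}. To our knowledge the sharp bound of Sec.~\ref{sec:pair} and the classification and rates of Sec.~\ref{sec:data} are new in both settings.

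At fixed kinematics the normalized transversity amplitudes form a unit vector $\M\in\mathbb C^4$, defined up to a phase. We call it a \emph{state}. Up to signs, the fifteen asymmetries are $\M^\dagger(\sigma_\mu\otimes\sigma_\nu)\M$, where the two factors act on the target and recoil transversities. Table~\ref{tab:dict} gives the assignment, which can be read from Eqs.~(2)--(5) of Ref.~\cite{Nak}. The cross section only fixes the normalization. As is customary, we include it when we count ``observables''.

\begin{table}[h]
\caption{The asymmetries as Pauli products and as edges on six vertices.}
\label{tab:dict}
\begin{ruledtabular}
\begin{tabular}{c|ccc|cccc|cccc|cccc}
 &$\Sigma$&$T$&$P$&$E$&$F$&$G$&$H$&$C_x$&$C_z$&$O_x$&$O_z$&$T_x$&$T_z$&$L_x$&$L_z$\\ \hline
$\mu\nu$&$zz$&$z0$&$0z$&$x0$&$y0$&$yz$&$xz$&$0y$&$0x$&$zx$&$zy$&$yy$&$yx$&$xy$&$xx$\\
edge&12&34&56&14&13&24&23&25&26&15&16&46&45&36&35
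\end{tabular}
\end{ruledtabular}
\end{table}

The last row is the standard isomorphism $su(4)\cong so(6)$, familiar from the theory of Majorana fermions \cite{Bra,CF}. Two operators commute exactly when their edges are disjoint. With suitable signs the asymmetries are the entries of a real antisymmetric $6\times6$ matrix $J$, on which $SU(4)$ acts by $SO(6)$ rotations. We write $u\wedge v=uv^T-vu^T$, $e_{ij}=e_i\wedge e_j$ and $|X|^2=\sum_{i<j}X_{ij}^2$. The states are the rotations of $e_{12}+e_{34}+e_{56}$, that is, the six-dimensional manifold
\begin{equation}\label{eq:J}
J^T=-J,\qquad J^2=-1,\qquad \Pf J=1 .
\end{equation}
Each entry of $J$ is the signed Pfaffian of the complementary $4\times4$ block. For example, $J_{56}=J_{12}J_{34}-J_{13}J_{24}+J_{14}J_{23}$.

An experiment is now a graph $\G$ of measured edges, with complement $\U$. We write $X_\G$ for the measured entries of a matrix $X$. A permutation of the vertices, combined with $J\to-J$ if it is odd, preserves Eq.~\eqref{eq:J}. Graphs are therefore considered up to relabeling.

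\section{Exact criterion for model discrimination in amplitude space}
\label{sec:pair}

The minimization over the phase in the distance of Ref.~\cite{Nys} gives the Fubini--Study angle $\D[A,B]=\arccos|\M_A^\dagger\M_B|$. Two states span a plane in $\mathbb C^4$, which can be rotated into the eigenspace $J_{56}=1$. The states in that plane are
\begin{equation}\label{eq:line}
J=e_{56}+I,\qquad I=n_1(e_{12}+e_{34})+n_2(e_{13}-e_{24})+n_3(e_{14}+e_{23}),
\end{equation}
where $I$ is a self-dual form and $n$ is the unit Bloch vector. The two Bloch vectors enclose the angle $2\D$, so
\begin{equation}\label{eq:diff}
J^A-J^B=2\sin\D\;W,\qquad W\in\W .
\end{equation}
Here $\W$ is the $SO(6)$ orbit of $e_{12}+e_{34}$. It consists of all antisymmetric matrices with singular values $1,1,1,1,0,0$.

Conversely, each $W\in\W$ determines a rotated copy $L_W$ of the sphere \eqref{eq:line}. The entries of its center are the signed Pfaffians of the complementary blocks of $W$. This sphere contains every pair of states whose difference is a nonzero multiple of $W$. These pairs are mirror images in the plane orthogonal to $W$.

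Let the asymmetry $e$ have an independent Gaussian error $\Delta A_e$. Put $w_e=(\Delta A_e)^{-2}$, with $w_e=0$ if $e$ is not measured. Two models are separated by $\chi^2=\sum_ew_e(J^A_e-J^B_e)^2$. Our first result is
\begin{equation}\label{eq:ray}
4m_-\sin^2\D\;\le\;\chi^2\;\le\;4m_+\sin^2\D ,
\end{equation}
where $m_-$ and $m_+$ are the minimum and maximum of $w_e+w_f$ over pairs of disjoint edges. Both bounds are attained for every $\D$ and every choice of errors.

To prove this, set $x_e=W_e^2$, so that $\sum_ex_e=2$. The rows of $W$ have norm at most one. A principal block on an odd set $S$ of vertices has rank at most $|S|-1$ and singular values at most one. Hence
\begin{equation}
\sum_{e\ni i}x_e\le1,\qquad \sum_{e\subset S}x_e\le\frac{|S|-1}{2}\quad(|S|\text{ odd}).
\end{equation}
Edmonds' theorem \cite{Edm} states that a nonnegative vector obeying these inequalities is a convex combination of indicator vectors of matchings (sets of disjoint edges). Choose the combination with the least weight on three-edge matchings. If that weight were positive, a matching with at most one edge would also occur, because the mean size is two. One edge of the larger matching could then be moved to the smaller one, which preserves $x$ and lowers the weight. So only two-edge matchings occur, and $m_-\le\sum_ew_ex_e\le m_+$. With Eq.~\eqref{eq:diff} this gives Eq.~\eqref{eq:ray}. The choices $W=e_{ij}+e_{kl}$ give equality. Related graph bounds for the squared Pauli expectations of a single state are found in Ref.~\cite{XSW}.

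Equation~\eqref{eq:ray} is an exact Rayleigh criterion. An experiment separates \emph{all} pairs of models at distance $\D$ by $k$ standard deviations if and only if $2\sqrt{m_-}\sin\D\ge k$. One has $m_->0$ exactly when $\U$ has no two disjoint edges, that is, when it lies in a star or a triangle. This needs at least ten asymmetries, in agreement with Ref.~\cite{Ma}.

The criterion also shows how to divide a fixed budget $\sum_ew_e=1$. Averaging over the pairs gives $m_-\le2/15$, with equality for equal errors. If one edge is omitted, the six edges disjoint from it each need weight $m_-$, and the other eight form four disjoint pairs. Hence $m_-\le1/10$. The ten edges on five vertices already attain this value. In the worst case, fourteen asymmetries are thus no better than these ten.

\section{Model-independent amplitude resolution from data}
\label{sec:data}

We now turn to the average performance. We take errors $\Delta A_e=\epsilon\sigma_e$ for $e\in\G$, with fixed $\sigma_e>0$ and $\epsilon\propto N^{-1/2}$. As in Ref.~\cite{Nys}, the prior is uniform and $(\Delta\M)^2$ is the posterior mean of $\D[\M_0,\M]^2$. We choose the center $\M_0$ that minimizes it, and define
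\begin{equation}
R(\epsilon)=\big\langle(\Delta\M)^2\big\rangle ,
\end{equation}
where the average runs over true states and data. Thus $R$ is the smallest mean squared distance to the true state that any analysis can achieve.

Below, $\kappa$ and $C$ are positive constants, and $\lesssim$ denotes an inequality up to a constant times a power of the logarithm of the small parameter. We use $K_n$ and $K_{m,n}$ for complete and complete bipartite graphs, and $\sqcup$ for disjoint union.

\begin{table}[h]
\caption{The graphs that determine the three classes. $K_{1,1,3}$ is three triangles with a common edge.}
\label{tab:graphs}
\begin{ruledtabular}
\begin{tabular}{llll}
\multicolumn{2}{l}{Measured graphs}&\multicolumn{2}{l}{Unmeasured graphs}\\ \hline
$I_1$&$K_{3,3}$&$U_1$&$K_4$\\
$I_2$&$K_{2,4}$&$U_2$&$K_{1,1,3}=\{12,13,14,15,23,24,25\}$\\
$I_3$&$K_4\sqcup K_2$ plus one edge&$U_3$&the six-cycle\\
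$I_4$&$K_3\sqcup K_3$ plus one edge&$U_4$&$\{56,15,25,12,35,45,34\}$\\
$I_5$&$K_{1,5}$ plus any two edges&$U_5$&$\{56,15,25,12,13,24,34\}$\\
$I_6$&$K_{1,1,3}$&$U_6$&$\{56,15,25,12,13,23,14\}$\\
$I_7$&$\{12,13,24,34,15,16,56\}$&&
\end{tabular}
\end{ruledtabular}
\end{table}

Our main result is that, as $\epsilon\to0$, every set of observables belongs to one of three classes (see Table~\ref{tab:graphs}).
\begin{enumerate}
\item[(i)] \emph{Incomplete.} If $\G$ has at most six edges or lies in one of $I_1,\dots,I_7$, then $R\ge\kappa$.
\item[(ii)] \emph{Regular.} If $\U$ lies in one of $U_1,\dots,U_6$, then $\kappa\epsilon^2\le R\lesssim\epsilon^2$.
\item[(iii)] \emph{Slow.} In all other cases $R\to0$, but $R\ge\kappa\epsilon$.
\end{enumerate}
A graph with automorphism group $\Gamma$ represents $720/|\Gamma|$ sets, which leads to Table~\ref{tab:count}. Since no $U_i$ has more than seven edges, no set of eight observables is regular.

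\begin{table}[h]
\caption{Number of sets in each class.}
\label{tab:count}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Observables, with $d\sigma/d\Omega$&$\le7$&8&9&10&11&$\ge12$\\ \hline
Incomplete&all&1935&225&10&0&0\\
Slow&0&4500&4980&990&60&0\\
Regular&0&0&1230&4005&2943&all
\end{tabular}
\end{ruledtabular}
\end{table}

We first reduce the result to geometry. Call a state \emph{ambiguous} if another state has the same $J_\G$. The ambiguous states form a semialgebraic set $\A$, which has a well-defined dimension \cite{BCR}.

\emph{Lower bounds.} We use Le Cam's two-point argument \cite{Tsy}. Let $\Phi$ be a smooth injective map on a region $\mathcal T$ of states. Suppose that its Jacobian is bounded below and that it changes $J_\G$ by $O(\epsilon)$. The Gaussian data distributions for $J$ and $\Phi(J)$ then have an overlap bounded below. For any estimate, the squared distances to these two states add up to at least $\D[J,\Phi(J)]^2/2$. Integration gives
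\begin{equation}\label{eq:two}
R\ge\kappa\int_{\mathcal T}\D[J,\Phi(J)]^2\,dJ .
\end{equation}
A rotation through the angle $\epsilon$ in a fixed plane yields $R\ge\kappa\epsilon^2$ for every $\G$.

Now let $r=\dim\A$. The algebraic set $\{W\in\W:W_\G=0\}$ is a finite union of connected analytic manifolds \cite{BCR}. Over each of them, the pairs $(W,J)$ with $J\in L_W$ form a connected analytic manifold, on which the mirror reflection is an analytic involution. On one of these manifolds the projection to $J$ has rank at least $r$ on a dense open subset. Pick a point of this subset whose mirror image is a different point of the subset. A small generic $r$-dimensional disk through it yields two disjoint disks of states, and a diffeomorphism between them that preserves $J_\G$. Extend this map to tubular neighborhoods, and take for $\mathcal T$ the tube of radius $\epsilon$. Equation~\eqref{eq:two} becomes
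\begin{equation}\label{eq:low}
R\ge\kappa\,\epsilon^{\,6-\dim\A}.
\end{equation}

\emph{Upper bounds.} We use the state of minimal $\chi^2$ as the estimate. By compactness it converges to the true state whenever the latter is not ambiguous. Dominated convergence therefore gives $R\to0$ if $\dim\A\le5$.

For a rate, put $\mu(J)=\min\{|W_\G|:J\in L_W\}$. The fitted and true values of $J_\G$ differ by at most a constant times the norm of the noise. By Eq.~\eqref{eq:diff},
\begin{equation}\label{eq:up}
R\le C\big\langle\min(1,\epsilon^2/\mu^2)\big\rangle
=2C\epsilon^2\int_\epsilon^\infty\Pr(\mu\le t)\,\frac{dt}{t^3}.
\end{equation}
Hence $\Pr(\mu\le t)\lesssim t^\lambda$ implies $R\lesssim\epsilon^\lambda$ for $\lambda=1,2$.

Let $V_\U(t)$ be the Lebesgue volume of the matrices supported on $\U$ that lie within distance $t$ of $\W$. Take a maximal $4t$-separated family $W_1,\dots,W_m$ in $\{W\in\W:|W_\G|\le t\}$. The open balls of radius $t$ around their $\U$ parts are disjoint and lie within $2t$ of $\W$. So $mt^{|\U|}\le CV_\U(2t)$. A state with $\mu\le t$ lies within $O(t)$ of one of the spheres $L_{W_j}$, and each such tube has volume $O(t^4)$. Therefore
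\begin{equation}\label{eq:cover}
\Pr(\mu\le t)\le C\,t^{\,4-|\U|}\,V_\U(2t).
\end{equation}

Appendix~\ref{app:A} shows that $\dim\A=6$ exactly for the graphs in (i), and that $\dim\A\ge5$ for all graphs outside (ii). Appendix~\ref{app:B} shows that $\Pr(\mu\le t)\lesssim t^2$ for $\U=U_1,\dots,U_6$. Further measurements can only increase $\mu$. With Eqs.~\eqref{eq:low} and \eqref{eq:up}, this proves (i)--(iii).

As a first illustration, take the complete set $\{d\sigma/d\Omega,\Sigma,T,P,C_x,O_x,E,F\}$ examined in Ref.~\cite{Nys}. It has $\U=\{16,23,24,26,35,36,45,46\}$. Rotations in the 34 plane preserve $\W$ and the space of matrices supported on $\U$. Polar coordinates for $(X_{36},X_{46})$ therefore give $V_\U\le CV_{\U\setminus\{46\}}$. The graph $\U\setminus\{46\}$ is a copy of $U_5$, for which $V\lesssim t^5$ by Appendix~\ref{app:B}. Thus $\Pr(\mu\le t)\lesssim t$, and
\begin{equation}
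\kappa N^{-1/4}\le\sqrt R\lesssim N^{-1/4}.
\end{equation}
The exponent in (iii) is therefore sharp. We do not claim that every slow set attains it.

The slow rate is a property of the average. It is caused by a fraction of order $\epsilon$ of the states, for which a distant second solution survives. At a fixed generic state the error eventually scales as $\epsilon$.

As a second illustration, consider the $\gamma p\to K^+\Lambda$ observables $\{\Sigma,T,P,C_{x,z},O_{x,z}\}$ analyzed in Ref.~\cite{Nys}. They form $K_4\sqcup K_2$, with $T$ as the separate edge. The posterior is invariant under rotations in the 34 plane. The posterior mean of $\M\M^\dagger$ thus commutes with the operator of $T$, and its eigenvalues are at most $(1+|\overline T|)/2$, where $\overline T$ is the posterior mean of $T$. Now $\D^2$ is a convex decreasing function of $\cos^2\D$, with derivative $-2\D/\sin2\D$. Jensen's inequality gives, for any error bars,
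\begin{equation}
\Delta\M\ge\tfrac12\arccos|\overline T| .
\end{equation}
At $|\overline T|=1/2$ this floor is $\pi/6$. It is comparable to the value $\Delta\M\sim0.5$ reported in Ref.~\cite{Nys}, which additional data on the same observables hardly changed.

One further asymmetry leaves this set incomplete. Of the 28 possible pairs, 24 make it slow. Only
\begin{equation}
\{E,F\},\qquad\{G,H\},\qquad\{T_x,L_x\},\qquad\{T_z,L_z\}
\end{equation}
make it regular. The asymmetry $T$ can then be dropped, so that $\{d\sigma/d\Omega,\Sigma,P,C_{x,z},O_{x,z},E,F\}$ is a regular set of nine observables.

In conclusion, the guaranteed resolving power of an experiment is fixed by its least precisely measured pair of commuting asymmetries. Eight observables can determine generic amplitudes, but nine are needed for the average resolution to follow the $N^{-1/2}$ law up to logarithms. Twelve is the smallest number for which every choice does so.

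\appendix

\section{Dimension of the ambiguous set}
\label{app:A}

For a positively oriented orthonormal basis $f_1,\dots,f_6$ and $c^2+s^2=1$, the matrix
\begin{equation}\label{eq:nf}
J=c\,(f_1\wedge f_2-f_3\wedge f_4)+s\,(f_1\wedge f_3+f_2\wedge f_4)-f_5\wedge f_6
\end{equation}
is a state. Every state has this form with $f_1,f_2$ prescribed: put $c=f_1^TJf_2$, $sf_3=-Jf_1-cf_2$ and $sf_4=cf_1-Jf_2$. We use three families of round circles and spheres of states.

(F1) Take $f_1=e_5$ and $f_2=e_6$. Let $Y$ be the block of $J$ on $1,\dots,4$, and let $z_j=J_{j5}+iJ_{j6}$, so that $z=-s(f_3+if_4)$. The block $Y$ fixes $J$ up to the phase of $z$. The states with given values on $K_4\sqcup K_2$ thus form a circle. Equation~\eqref{eq:J} and the Pfaffian relations give
\begin{gather}
J_{56}=\Pf Y,\qquad |Y|^2=1+(\Pf Y)^2,\qquad |z_j|^2=1-\sum_kY_{jk}^2,\label{eq:id1}\\
\Im\bar z_1z_2=J_{12}J_{56}-J_{34},\qquad \Im\bar z_1z_4=J_{14}J_{56}-J_{23}.\label{eq:id2}
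\end{gather}

(F2) Take $f_1,f_2,f_5$ in the span of $e_1,e_2,e_3$, and the other three vectors in its complement. Put $\xi=f_1+if_2$, $\eta=f_3+if_4$, $\alpha=f_1\times f_2$ and $\beta=f_3\times f_4$. Rotating $(f_3,f_4)$ through $\phi$ moves $J$ on a circle and preserves its values on $K_3\sqcup K_3$. The cross entries vary through the term $s\Re(e^{i\phi}\xi_j\bar\eta_k)$. The six parameters $(c,\alpha,\beta,\phi)$, with $0<c<1$, describe an open set of states.

(F3) The states with a given sixth column $n\in S^4$, that is, with given values on $K_{1,5}$, form a sphere of the type \eqref{eq:line}. Its directions are the self-dual forms on $n^\perp\subset\mathbb R^5$. They form a copy of $su(2)$, which is oriented by its commutator.

\subsection*{The graphs in (i) have $\dim\A=6$}

It suffices to treat six edges and the graphs $I_1,\dots,I_7$. With six edges, $J\mapsto J_\G$ is an analytic map from a closed connected six-manifold to $\mathbb R^6$. If its generic rank is below six, generic states lie in continuous families of solutions. Otherwise almost every state maps to a regular value. Such a value has an even number of preimages, since the map is not onto.

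On a circle one linear observable takes almost every value at least twice, and on a sphere so does a pair. With (F1)--(F3) this settles $I_3$, $I_4$ and $I_5$. For $I_1$, use $J\to-SJS$, where $S$ is diagonal and equals $+1$ on one triple of vertices and $-1$ on the other. This is an antilinear ambiguity of the kind studied in Refs.~\cite{KW,CT}. For $I_2$, use $c\to-c$ in (F1). For $I_6$, reverse the fourth components of $f_3$ and $f_4$ in (F1), which preserves $J_{56}$, $z_1$, $z_2$ and $z_3$. For $I_7$, apply $J\to-SJS$ with the triples 145 and 236. Among the measured entries only $J_{15}$ is reversed. A rotation in the 56 plane restores $z_1$, while $J_{14}$ remains reversed.

\subsection*{All other graphs have $\dim\A\le5$}

Consider a \emph{core} of five edges in the $K_4\sqcup K_2$ of (F1), together with two \emph{cross edges} between $\{1,2,3,4\}$ and $\{5,6\}$. Along a generic circle the two cross observables trace a nondegenerate centered ellipse. This ellipse determines $|z_j|$ for a cross edge at $j$. For the pair $\{j5,k6\}$ it also determines $\Im\bar z_jz_k$. Suppose that the core leaves finitely many alternatives to a generic $Y$, and that each of them changes the ellipse. Distinct ellipses, one of which may be degenerate, meet in finitely many points. So a generic circle has finitely many ambiguous states, and $\dim\A\le5$. This happens in three cases, in which $p=J_{14}J_{23}-J_{13}J_{24}$.

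(a) The core is the \emph{diamond} $\{12,13,14,23,24\}$. Either a cross edge meets 3 or 4, or the cross edges are $\{15,26\}$. By Eq.~\eqref{eq:id1}, $J_{34}$ solves a quadratic equation whose roots have the generically nonzero sum $2J_{12}p/(1-J_{12}^2)$. The other root therefore changes $|z_3|$ and $|z_4|$. It also changes $\Im\bar z_1z_2=J_{12}p-(1-J_{12}^2)J_{34}$.

(b) The core is $\{12,13,23,34,56\}$, and one cross edge is 16. By Eq.~\eqref{eq:id1}, $(J_{14},J_{24})$ lies on a known line and a known circle. The two values of $J_{14}$ are generically distinct, with the nonzero sum $2pJ_{23}/(J_{13}^2+J_{23}^2)$. So $|z_1|$ changes.

(c) The core is $\{12,13,24,34,56\}$, and the cross edges are $\{15,46\}$. Now $J_{14}J_{23}$ and $J_{14}^2+J_{23}^2$ are known. Exchanging the two entries, with or without a common sign, generically changes $|z_1|$. The common sign alone reverses $\Im\bar z_1z_4$.

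Let $\G$ have at least seven edges. We show that it contains one of (a)--(c) or lies in some $I_j$. A bipartite $\G$ lies in $I_1$, $I_2$ or $I_5$. Otherwise there are three possibilities.

\emph{$\G$ has a five-cycle.} Add any two further edges of $\G$ to it. Two chords give (a) with $\{15,35\}$ or $\{35,45\}$. A chord and a pendant edge give (b) with second cross edge 25, 35 or 46. Two edges at the sixth vertex give (b) with second cross edge 45, or (c).

\emph{$\G$ has a diamond.} With at most one cross edge, $\G\subset I_3$. With more, (a) applies unless $34\notin\G$ and the cross edges are exactly $\{15,25\}$ or $\{15,16\}$, up to relabeling. If $56\notin\G$, these graphs are $I_6$ and $I_5$. If $56\in\G$, the first contains (a) with its diamond on 1235, and the second contains (b) with $\{15,16\}$.

\emph{$\G$ has a triangle 123, but no diamond or five-cycle.} Each of $4,5,6$ has at most one neighbor in the triangle. Two of them that are connected within 456 cannot have different such neighbors. With seven or more edges, this leaves $I_4$, $I_7$, and two triangles with a common vertex plus a pendant edge. The last graph is $I_5$ or (b) with $\{15,16\}$.

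\subsection*{The graphs outside (ii) have $\dim\A\ge5$}

The following five kinds of measured graph, and hence their subgraphs, have $\dim\A\ge5$.
\begin{enumerate}
\item[(1)] $K_{3,3}$ plus an edge $e$. The ambiguity of $I_1$ survives on $J_e=0$.
\item[(2)] $K_{2,4}$ plus an edge $e$ in the four-vertex side. The ambiguity of $I_2$ survives on $(f_3\wedge f_4)_e=0$.
\item[(3)] $K_4\sqcup K_2$ plus two cross edges at different vertices $j,k$ of $K_4$.
\item[(4)] $K_3\sqcup K_3$ plus two cross edges.
\item[(5)] $K_{1,5}$ plus three edges that do not form a triangle.
\end{enumerate}
In (3)--(5), almost all of a circle or sphere is ambiguous when the determinant of the added observables on its directions vanishes. This determinant is a continuous semialgebraic function on a connected family. If a symmetry reverses its sign, it vanishes in codimension at most one. In (3) it is $\Re\bar z_jz_k$ or $\Im\bar z_jz_k$, which is odd under $z_k\to-z_k$. In (4) it is $\Im(\xi_j\bar\eta_k\bar\xi_l\eta_m)$, which is odd under $(f_2,f_4)\to-(f_2,f_4)$. In (5) the three edges have, among the five vertices, one of odd degree and one of even degree. Reversing these two axes is a rotation. It preserves the orientation in (F3) and reverses an odd number of the three observables, so it reverses the determinant.

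In terms of $\U$, these five cases say that it contains
\begin{enumerate}
\item[(1)] a triangle and two edges on the other three vertices;
\item[(2)] a diamond and a disjoint edge;
\item[(3)] a four-cycle with the other two vertices attached to the same or to opposite vertices of it;
\item[(4)] seven edges across a split into two triples;
\item[(5)] seven edges on five vertices that do not form $K_{1,1,3}$.
\end{enumerate}
Each pattern has at least five edges. We show that a graph $\U$ avoiding all of them lies in some $U_j$.

\emph{$\U$ has a four-cycle 1234.} Suppose that both 5 and 6 are attached to it. By (3) we may assume the edges 15 and 26, with 35, 46, 56 and the two chords as the only other candidates. Pattern (4) excludes the first three, and (5) excludes having both chords. So $\U\subset U_6$. Suppose instead that 6 is not attached to the cycle. If $56\in\U$, then (2) excludes chords, and (4) prevents 5 from meeting two opposite vertices. So $\U\subset U_5$. If 6 is isolated, (5) implies that $\U=U_2$ or that $\U$ has at most six edges. In the latter case it lies in $U_1$, in $K_{2,3}\subset U_2$, in a five-cycle with a chord ($\subset U_5$), or in a diamond with a pendant edge ($\subset U_6$).

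\emph{$\U$ has a triangle and no four-cycle.} The other three vertices span at most one edge, by (1), and each has at most one neighbor in the triangle. If there is a second triangle, (1) allows the sixth vertex to meet only the common vertex, so $\U\subset U_4$. Otherwise $\U$ lies in a triangle with three pendant edges, or with one pendant edge and a pendant path of length two. Such a graph lies in $U_4$ if everything is attached at one vertex, and in $U_6$ if not.

\emph{$\U$ has neither.} Then it is $U_3$, or lies in a five-cycle with a pendant edge ($\subset U_5$), or lies in a tree on six vertices. The path lies in $U_3$, and the tree with two branch points lies in $U_6$. The tree with legs of lengths $3,1,1$ lies in $U_5$. The other three trees lie in $U_4$.

\section{Probability of near ambiguities}
\label{app:B}

We write $u\approx v$ for $u-v=O(t)$. All variables are bounded. A condition $u_1\cdots u_k\approx0$ on distinct variables holds on a set of measure $\lesssim t$. We call a variable \emph{confined} if, given the variables not yet integrated, it is restricted to a set of length $O(t)$. By Eq.~\eqref{eq:cover} it suffices to show $V_\U\lesssim t^{|\U|-2}$, except for $U_2$, which we treat directly.

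\emph{The graph $U_1$.} An antisymmetric $4\times4$ matrix with self-dual and anti-self-dual parts $X_\pm$ has singular values $\big||X_+|\pm|X_-|\big|/\sqrt2$. If it is within $t$ of $\W$, it is therefore within $O(t)$ of one of two 2-spheres in $\mathbb R^6$. So $V\lesssim t^4$.

\emph{The graph $U_2$.} The measured edges are the star at 6 and the triangle 345. Let $|W_\G|\le t$, and write $J\in L_W$ as $\pi+I$, with $\pi$ the center. Since $I^2=W^2$, one has $|Ie_6|=|We_6|\le t$. Every term of the Pfaffians $\pi_{16}$ and $\pi_{26}$ contains an edge of the triangle. Hence $J_{16}\approx J_{26}\approx0$. The sixth column is uniform on $S^4$, so $\Pr(\mu\le t)\le Ct^2$.

\emph{The graph $U_3$.} A matrix on the six-cycle is given by a $3\times3$ cross block with zero diagonal. This block must lie within $O(t)$ of the five-dimensional homogeneous manifold of blocks with singular values $1,1,0$. In the notation of (F2) these blocks are $B_{jk}=\Re(e^{i\phi}\xi_j\bar\eta_k)$, with invariant measure $d\alpha\,d\beta\,d\phi$. For some index, say 3, both $\alpha_3^2\le1/2$ and $\beta_3^2\le1/2$. Put $q_j=\xi_j\bar\eta_j$. Then $|q_3|\ge1/2$, so $B_{33}\approx0$ confines $\phi$. For cyclic $(j,k,l)$ one has $\xi_j\bar\xi_k=-\alpha_j\alpha_k-i\alpha_l$, and a small diagonal implies
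\begin{equation}
h_l\equiv\Im q_j\bar q_k=\alpha_l\beta_j\beta_k-\beta_l\alpha_j\alpha_k\approx0 .
\end{equation}
Let $u,v$ be the azimuths of $\alpha,\beta$. The combinations $h_1\pm h_2$ give
\begin{equation}
(\beta_3-\alpha_3)\sin(v+u)\approx0,\qquad(\beta_3+\alpha_3)\sin(v-u)\approx0 .
\end{equation}
The blocks with small diagonal thus have measure $\lesssim t^3$. A maximal separated family covers them with $\lesssim t^{-2}$ balls of radius $t$, so $V\lesssim t^4$.

\emph{Equations for $U_4$, $U_5$ and $U_6$.} Write $X=e_5\wedge(\tau e_6+x)+Y$, with $x\in\mathbb R^4$ and $Y$ supported on $1,\dots,4$. Within $t$ of $\W$ one has $|X|^2\approx2$, $\Pf X\approx0$ and $X^3+X\approx0$. We use $Y^3=-|Y|^2Y+(\Pf Y)\,{*Y}$, where $*$ exchanges $e_{12}\leftrightarrow e_{34}$, $e_{13}\leftrightarrow-e_{24}$ and $e_{14}\leftrightarrow e_{23}$. This gives
\begin{gather}
\tau^2+|x|^2+|Y|^2\approx2,\label{eq:n}\\
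\tau(|Y|^2-1)\approx0,\qquad\tau Yx\approx0,\qquad\tau\Pf Y\approx0,\label{eq:a}\\
(|Y|^2-1)x+Y^2x\approx0,\label{eq:b}\\
x\wedge Yx+(1-|Y|^2)Y+(\Pf Y)\,{*Y}\approx0.\label{eq:c}
\end{gather}
There are seven variables, and we need five factors of $t$.

We also use a local fact. The points of $\W$ supported on four given vertices form two spheres, and those supported on a four-cycle form two circles. At a point of such a circle, the tangent space of $\W$ meets the four-vertex block in the tangent plane of the sphere. It therefore meets the matrices on the four-cycle, with or without one chord, only in the tangent line of the circle. Fix the entries outside the block, and one entry that is a local coordinate on the circle. The remaining three entries (four with the chord) then span directions transverse to $\W$, so they are all confined. By compactness this holds in a fixed neighborhood of the circles. We choose the constant $\delta\le1/2$ below small enough for it to apply.

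\emph{The graph $U_4$.} Here $Y=ae_{12}+be_{34}$ and $x=(x',x'')\in\mathbb R^2\times\mathbb R^2$. Since $X-Y$ has rank at most two, we may assume $|a|\ge1/2$ by symmetry. Entry 12 of Eq.~\eqref{eq:c} gives $a^2+|x'|^2\approx1$, which confines $a$. The off-diagonal block of Eq.~\eqref{eq:c} is a sum of two orthogonal terms, and gives $|x'||x''|\approx0$. Equations~\eqref{eq:n} and \eqref{eq:a} give $\tau^2+b^2+|x''|^2\approx1$, $\tau x'\approx0$ and $\tau b\approx0$. The largest of $|\tau|$, $|b|$, $|x''|$ is confined. If it is $|\tau|$, then $b\approx0$ and $x'\approx0$. If it is $|b|$, then $\tau\approx0$, and $|x'||x''|\approx0$ has measure $\lesssim t^2$. If it is $|x''|$, then $x'\approx0$ and $\tau b\approx0$. In each case $V\lesssim t^5$.

\emph{The graph $U_5$.} Here $x=(x_1,x_2,0,0)$ and $Y=ae_{12}+be_{13}+ce_{24}+de_{34}$. So $\Pf Y=ad-bc$ and $Yx=(ax_2,-ax_1,-bx_1,-cx_2)$. Each of the following regions contributes $\lesssim t^5$.
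\begin{itemize}
\item $|\tau|\ge\delta$. By Eq.~\eqref{eq:a}, $(a,b,c,d)$ lies within $O(t)$ of the torus $(\cos\phi\cos\psi,\cos\phi\sin\psi,\sin\phi\cos\psi,\sin\phi\sin\psi)$, which costs $t^2$. Also $x_1\cos\phi\approx0$ and $x_2\cos\psi\approx0$. Equation~\eqref{eq:n} confines $\tau$.
\item $|x_1|\ge\delta$, or symmetrically $|x_2|\ge\delta$. Components 1 and 4 of Eq.~\eqref{eq:b} give $c^2+d^2\approx1$ and $ac+bd\approx0$. Thus $(c,d)\approx(\cos\phi,\sin\phi)$ and $(a,b)\approx\nu(\sin\phi,-\cos\phi)$, which costs $t^2$. Equation~\eqref{eq:a} gives $\tau\nu\approx0$, entry 14 of Eq.~\eqref{eq:c} gives $x_2\cos\phi\approx0$, and Eq.~\eqref{eq:n} confines $x_1$.
\item $|\tau|,|x_1|,|x_2|<\delta$. The local fact for the cycle 1243 gives $t^3$. We use $b$ as the coordinate wherever $|b|<1/2$. Since $|\Pf Y|$ is close to one, $\tau\approx0$. Entry 23 of Eq.~\eqref{eq:c} gives $bx_1x_2\approx0$.
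\end{itemize}

\emph{The graph $U_6$.} Here $x=(x_1,x_2,0,0)$ and $Y=ae_{12}+be_{13}+ce_{23}+de_{14}$. So $\Pf Y=cd$ and $Yx=(ax_2,-ax_1,-bx_1-cx_2,-dx_1)$. Again each region contributes $\lesssim t^5$.
\begin{itemize}
\item $|\tau|\ge\delta$. Equation~\eqref{eq:n} confines $\tau$, and $|Y|^2\approx1$ confines the largest entry of $Y$. Three more factors come from $Yx\approx0$ and $cd\approx0$. If the largest entry is $a$, use $x_1\approx x_2\approx cd\approx0$. If it is $b$, then $x_1$ is confined and $ax_2\approx cd\approx0$. If it is $c$, then $x_2$ is confined and $ax_1\approx d\approx0$. If it is $d$, use $c\approx x_1\approx ax_2\approx0$.
\item $|\tau|<\delta\le|d|$. Entry 14 of Eq.~\eqref{eq:c} gives $x_1^2+a^2+b^2+d^2\approx1$, which confines $d$. By Eq.~\eqref{eq:n}, $(c,x_2)\approx\sqrt{1-\tau^2}\,(\cos\phi,\sin\phi)$, which costs $t$. Entry 34 of Eq.~\eqref{eq:c} and component 4 of Eq.~\eqref{eq:b} give $ac\approx ax_2\approx0$, so $a\approx0$. Entry 24 of Eq.~\eqref{eq:c} gives $bc+x_1x_2\approx0$, which confines one component of $(b,x_1)$. Finally, Eq.~\eqref{eq:a} gives $\tau\cos\phi\approx0$.
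\item $|\tau|,|d|<\delta$. The matrix $X$ is close to a point of $\W$ supported on the diamond on 1235. Since its entry 35 vanishes, duality makes its entry 12 vanish too. The local fact for the cycle 1523 with chord 12 gives $t^4$. We use $c$ as the coordinate wherever $|c|<1/2$. The last factor comes from $\tau cd\approx0$.
\end{itemize}

\end{document}
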